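\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newtheorem*{MLemma}{(Lem.~\ref{lem:matching}) Matching Lemma}
\newtheorem*{PTheorem}{(Thm.~\ref{thm:packing}) Packing Theorem}
\newtheorem*{NTheorem}{(Thm.~\ref{thm:near}) Accumulation Theorem}
\newtheorem*{RTheorem}{(Thm.~\ref{thm:main}) Realization Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\DD{\mathcal D}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}
\def\Spec{\textnormal{Spec}}
\def\val{\textnormal{val}}
\def\pq{\textnormal{pq}}

\title{Fractional matchings and the values of scl in free groups}
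\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
It has been conjectured that every rational number $p/q\ge 1$ is the stable commutator length of an element of the free group of rank two. We prove this for all $p/q\ge\max\{16,\frac32\log^*q+8\}$, where $\log^*$ is the iterated logarithm. We also show that $1-p/q$ is a stable commutator length whenever $0<p/q\le(8\log_2q)^{-8}$, so that the set of values has box dimension one in every left neighborhood of $1$. Both results follow from an exact formula which encodes the fractional matching number of an arbitrary hypergraph in an element of stable commutator length less than $1$.
\end{abstract}

\maketitle

\section{Introduction}

The {\em stable commutator length} $\scl(g)$ of an element $g$ of the commutator subgroup of a group is the growth rate of the number of commutators needed to write $g^n$. It is a relative Gromov norm, and one would like to know its set of values, as one would for hyperbolic volume. We write $\Spec$ for the set of values of $\scl$ on the commutator subgroup of the free group $F_2$. Duncan--Howie \cite{DH} proved that the least positive value is $1/2$. Calegari \cite{rational} proved that $\scl$ in a free group is the optimum of a linear program, so that $\Spec$ consists of rational numbers. The problem is to say which ones.

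Computer experiments produce a profusion of values, and have led to two conjectures. The first is that $\Spec$ contains every rational number which is at least $1$. Brantner \cite{Brantner} records it as a major open problem of the subject. The second is the {\em interval conjecture} of Calegari--Walker \cite{isometric}, that every rational number in $[3/4,1]$ is the $\scl$ of an integral chain in $F_2$.

Exact values have come mainly from {\em surgery families}, in which the shape of a word is fixed and its exponents vary. Calegari \cite{sails} used such families to show that every rational number occurs {\em modulo $\Z$}. Calegari--Walker \cite{hulls} deduced from a theorem on integer hulls that $\scl$ on a one-parameter surgery family is eventually a ratio of quasipolynomials. See \cite{Shen,BGW} for later work on integer programs in families, and \cite{ChenFP,ChenGG} for later work on $\scl$ in families. A typical family gives the values $1-1/(2m)$, and values can be added at a bounded cost per summand. One is therefore led to write $p/q$ as a short sum of unit fractions. A theorem of Vose \cite{Vose} then shows that $p/q\in\Spec$ once $p/q$ exceeds a constant times $\sqrt{\log q}$. Unit fractions can never bring this threshold below the order of $\log\log q$ (see \cite{Erdos}).

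In this paper we bring the threshold down to the order of $\log^*q$, the number of times one must apply $\log_2$ to $q$ to reach a number at most $1$. For instance, every rational number which is at least $16$ and has denominator at most $2^{65536}$ belongs to $\Spec$. We do not prove either conjecture, since our threshold is unbounded.

The main new point is that a bound on $\scl$ places no bound on the complexity of the linear program behind it. Every fractional matching problem can be encoded in an element of $F_2$ with $\scl<1$. The closest precedent we know is due to Chen--Heuer \cite{CHraag}, who expressed fractional stability numbers of graphs in terms of $\scl$ of chains in right-angled Artin groups. There the group depends on the graph, and $\scl$ grows with the optimum. Here the group is fixed, $\scl$ stays bounded, and the optimum is read off from the small difference $1-\scl$.

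\subsection{Statement of results}

The paper is organized as follows.

\medskip

In \S~\ref{sec:matchings} we collect some elementary facts about the fractional matching number $\nu(\HH)$ of a hypergraph $\HH$. We need to know that small hypergraphs give all residues with a large denominator.

\begin{MLemma}
For any integers $s\ge1$ and $e$ there is a hypergraph $\HH$ with $n$ vertices and $n$ edges, where $1\le n\le 8(1+\ln s)^2+2$, such that $\nu(\HH)\equiv e/s \pmod\Z$.
\end{MLemma}

In \S~\ref{sec:packing} we associate to $\HH$ an integer $N$ which measures its size, and a number $W\in[N/2,N]$ which is an explicit integer minus $\nu(\HH)$. We then compute $\scl$ exactly on a word built from $\HH$.

\begin{PTheorem}
Suppose that $W\ge6$. For every integer $M\ge20N$ there is an explicit element of $[F_2,F_2]$ whose stable commutator length is $1-\frac1{2MW}$.
\end{PTheorem}

In \S~\ref{sec:spectrum} we apply this to the spectrum. The first application verifies the interval conjecture, with single elements in place of chains, for all fractions whose distance to $1$ is polylogarithmically small in their denominator.

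\begin{NTheorem}
Let $p\ge1$ and $q\ge2$ be integers with $p/q\le(8\log_2q)^{-8}$. Then $1-p/q\in\Spec$.
\end{NTheorem}

It follows that $\Spec\cap[1-\delta,1]$ has box dimension $1$ for every $\delta>0$ (Corollary~\ref{cor:box}). Each use of the Accumulation Theorem prescribes exponentially many new binary digits of a value. Using it repeatedly gives our main result.

\begin{RTheorem}
Let $p,q$ be positive integers with
$$p/q\ \ge\ \max\left\{16,\ \tfrac32\log^*q+8\right\}.$$
Then $p/q$ is the stable commutator length of an element of $[F_2,F_2]$.
\end{RTheorem}

The same values occur in every group which surjects onto $F_2$ (Corollary~\ref{cor:groups}).

\section{Fractional Matchings}\label{sec:matchings}

This section involves no group theory. Its ingredients are standard, but we give proofs because we want explicit constants.

\begin{definition}
A {\em hypergraph} $\HH$ is a finite set $V$ of vertices together with a list of nonempty subsets $E_1,\dots,E_h$, called edges, where $h\ge1$. A {\em fractional matching} is a vector $(x_1,\dots,x_h)\ge0$ with $\sum_{j:\,v\in E_j}x_j\le1$ for each $v\in V$. The maximum of $\sum_jx_j$ over all fractional matchings is denoted $\nu(\HH)$.
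\end{definition}

Repeated edges and isolated vertices are allowed. The maximum is attained at a rational vector, and $\nu$ is additive under disjoint union. Also $\nu(\HH)\le\min(|V|,h)$.

For a rational number $z\in(0,1)$ with continued fraction $z=[0;a_1,\dots,a_k]$, $a_k\ge2$, put $\pq(z)=\sum a_i$. Put $\pq(0)=0$, and extend $\pq$ to all rational numbers with period $1$.

\begin{lemma}\label{lem:cf}
For each rational $z\in[0,1)$ there is a hypergraph with $\pq(z)+1$ vertices, the same number of edges, and $\nu=1+z$.
\end{lemma}
\begin{proof}
For a square matrix $B$ of zeros and ones, let $\val(B)=\min_x\max_i(Bx)_i$, where $x$ ranges over probability vectors. If $\val(B)>0$, then $B$ has no zero column. It is then the incidence matrix of a hypergraph with $\nu=1/\val(B)$.

Suppose $B$ has $\nu=1+\zeta$. Adding a disjoint edge with one vertex replaces $\zeta$ by $\zeta+1$, and increases the size by one. Next let $B^*$ be obtained from the transpose of $B$ by exchanging zeros and ones. The minimax theorem gives $\val(B^*)=1-\val(B)=\zeta/(1+\zeta)$. So if $\zeta>0$, passing to $B^*$ replaces $\zeta$ by $1/\zeta$, and preserves the size.

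The $1\times1$ matrix $(1)$ has $\zeta=0$. From there we reach $\zeta=z$ by $\pq(z)$ operations of the first kind, interspersed with operations of the second kind.
\end{proof}

The number $\pq(e/s)$ can be as large as $s$, but its average over $e$ is of order $\ln^2s$. Yao--Knuth \cite{YK} found the precise asymptotics, and we only need a crude bound. For sharper results on sums of fractions with small partial quotients, see Bourgain \cite{Bourgain}.

\begin{lemma}\label{lem:matching}
For any integers $s\ge1$ and $e$ there is a hypergraph $\HH$ with $n$ vertices and $n$ edges, where $1\le n\le 8(1+\ln s)^2+2$, such that $\nu(\HH)\equiv e/s \pmod\Z$.
\end{lemma}
\begin{proof}
Put $L=1+\ln s$, and let $\langle\cdot\rangle$ denote the distance to the nearest integer. Let $z=f/s\in(0,1)$ have convergents $p_i/q_i$ for $0\le i\le k$. For $i<k$ we have $q_i<s$ and
$$0<\langle q_iz\rangle\le|q_iz-p_i|\le\frac1{q_{i+1}}\le\frac1{a_{i+1}q_i}.$$
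No integer occurs more than twice among the $q_i$. Hence
$$\pq(f/s)\le2\sum_{l=1}^{s-1}\frac1{l\langle lf/s\rangle},$$
where terms with $s\mid lf$ are omitted. Fix $l$ and put $s'=s/\gcd(l,s)$. The sum of $1/\langle lf/s\rangle$ over the residues $f$ mod $s$ with $s\nmid lf$ is
$$\frac s{s'}\sum_{i=1}^{s'-1}\frac{s'}{\min(i,s'-i)}\le2sL.$$
So the average of $\pq(f/s)$ over all residues $f$ is at most $4L^2$. It follows that some $f$ satisfies $\pq(f/s)+\pq((e-f)/s)\le8L^2$. Apply Lemma~\ref{lem:cf} to the fractional parts of these two numbers, and take the disjoint union.
\end{proof}

\section{Packing Words}\label{sec:packing}

In this section we prove the Packing Theorem. The first two subsections reduce the computation of $\scl$ to counting disks. The remaining three describe the words and carry out the count.

\subsection{Background}

For $g\in[G,G]$ let $\cl(g)$ be the least number of commutators with product $g$. Then $\scl(g)=\lim\cl(g^n)/n$. This function does not increase under homomorphisms. It extends to a seminorm on homologically trivial real chains, taken modulo conjugacy and the relations $g^n=ng$. We use the following facts.

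\begin{enumerate}
\item[(F1)] (\cite{book}, \S~2.6.) Let $S$ be a compact oriented surface with no disk or sphere components, mapping to a $K(G,1)$. Then $\scl(\partial S)\le-\chi(S)/2$. If the $g_i$ have infinite order, then $\scl(\sum g_i)$ is the infimum of $-\chi(S)/2n$ over all such $S$ whose boundary is an orientation-preserving cover of degree $n$ of the loops $g_i$. These surfaces are called {\em admissible}.
\item[(F2)] (Free product formula; \cite{book}, \S~2.7.) If $g_i\in[G_i,G_i]$ has infinite order for $i=1,2$, then $\scl(g_1g_2)=\scl(g_1)+\scl(g_2)+1/2$ in $G_1*G_2$.
\item[(F3)] (A consequence of the Random Isometry Theorem of \cite{isometric}.) There is a homomorphism $F_4\to F_2$ which preserves $\scl$.
\end{enumerate}
We also use that the commutator of a basis of $F_2$ has $\scl=1/2$, so that its square has $\scl=1$.

\subsection{Diagrams}

What follows is a version of the method of \cite{sails}, \S~3; see also \cite{ChenFP}. Let $F$ be free on $a$ and $b$. If $\Gamma$ is a real chain in $F$ with exponent sums $\alpha$ in $a$ and $\beta$ in $b$, put
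$$\|\Gamma\|=2\,\scl(\Gamma-\alpha a-\beta b).$$
This is a seminorm which vanishes on powers of $a$ and of $b$.

By a {\em loop} we mean a cyclic word $a^{i_1}b^{j_1}\cdots a^{i_m}b^{j_m}$ with $m\ge1$ and all exponents nonzero. These powers are its {\em syllables}, which are {\em positive} or {\em negative} according to the sign of the exponent. The points between consecutive syllables are {\em junctions}, of type $ab$ or $ba$. For a finite collection $\Gamma$ of loops, let $m(\Gamma)$ be the number of $a$-syllables.

\begin{definition}
A {\em diagram} $\DD$ on $\Gamma$ is a bijective pairing of the $ab$-junctions with the $ba$-junctions. The {\em successor} of a syllable $s$ is the syllable $s'$ which starts at the partner of the end of $s$. We call $s\to s'$ a {\em turn} at this pair of junctions. The cycles of the successor permutation are called {\em polygons}. A polygon is a {\em disk} if its exponents sum to zero, and $\kappa(\DD)$ is the number of disks.
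\end{definition}

A polygon consists entirely of $a$-syllables or entirely of $b$-syllables. Each pair of partners carries exactly one $a$-turn and one $b$-turn.

\begin{lemma}\label{lem:diagram}
Every diagram $\DD$ on $\Gamma$ satisfies $\|\Gamma\|\le m(\Gamma)-\kappa(\DD)$. For a loop $w$,
$$\|w\|=\inf\bigl(m(w)-\kappa(\DD)/n\bigr),$$
where $\DD$ ranges over the diagrams on (possibly disconnected) covers of $w$, and $n$ is the degree of the cover.
\end{lemma}
\begin{proof}
Let $K$ consist of two circles $a$ and $b$ joined by an edge, and let junctions map to the midpoint of this edge. A polygon determines a circle in $K$, made alternately of syllables and of constant arcs, with one arc for each turn. Fill the circle by a disk if the exponent sum is zero. Otherwise fill it by an annulus whose other boundary is a nonzero power of $a$ or $b$. Now glue the two arcs belonging to each pair of partners.

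The result is an oriented surface with $\chi=\kappa(\DD)-m(\Gamma)$. Its boundary consists of $\Gamma$ and nonzero powers of $a$ and $b$. The powers add up to $-\alpha a-\beta b$, because the boundary is homologically trivial. Each component has essential boundary, so (F1) gives the first assertion.

Conversely, let $S$ be admissible of degree $n$ for $w-\alpha a-\beta b$. Make $S$ transverse to the midpoint of the edge. Remove the circles in the preimage by compressing them and discarding closed components, which does not increase $-\chi$. The preimage now consists of $nm(w)$ arcs, and they define a diagram $\DD$ on a cover of $w$. Cut $S$ along these arcs. A piece with positive Euler characteristic is a disk bounded by a polygon of exponent sum zero. Hence $-\chi(S)\ge nm(w)-\kappa(\DD)$.
\end{proof}

\begin{remark}\label{rem:glue}
One can specify a diagram by its polygons. Suppose we are given finitely many cyclic lists of syllables of $\Gamma$, each involving a single letter. Suppose that at each pair of junctions of $\Gamma$ the lists contain equally many $a$-turns and $b$-turns. Matching these turns in any way assembles the syllables into a cover of the loops of $\Gamma$, with a diagram whose polygons are the given lists.
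\end{remark}

The next lemma turns $\|w\|$ into the $\scl$ of a single element. It is an instance of the formula of Chen--Heuer \cite{CHgraphs} for $\scl$ in vertex groups of graphs of groups, and we include the short proof. Let $F_2$ be free on $b$ and $t$, and define $\phi:F\to F_2$ by
$$\phi(a)=tb^2t^{-1},\qquad\phi(b)=b.$$

\begin{lemma}\label{lem:element}
If the loop $w$ has exponent sums $\alpha=-1$ and $\beta=2$, then $\phi(w)\in[F_2,F_2]$ and $\scl(\phi(w))=\|w\|/2$.
\end{lemma}
\begin{proof}
The exponent sums of $\phi(w)$ vanish. Since $\phi$ kills the chain $a-2b$, monotonicity gives $\scl(\phi(w))\le\|w\|/2$.

Attach an annulus to $K$ along $a$ and $b^2$. This gives a $K(F_2,1)$, and the inclusion of $K$ induces $\phi$. Let $S$ be admissible of degree $n$ for $\phi(w)$, with boundary in $K$, and transverse to the core of the annulus. Compressing as before, we may assume that each circle in the preimage of the core maps with nonzero degree. Cutting along these circles gives a surface mapping to $K$, with the same Euler characteristic and no disk or sphere components. Its boundary is $nw+r(a-2b)$ for some $r$, and homology forces $r=n$. So $\|w\|\le-\chi(S)/n$ by (F1).
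\end{proof}

\begin{example}\label{exa:unit}
Let $w=a^{-m}ba^{m-1}b$ with $m\ge2$, a surgery family of the kind studied in \cite{sails}. No polygon of $b$-syllables is a disk, and a disk of $a$-syllables uses at least $m$ copies of $a^{m-1}$. So $\kappa\le n/m$ in degree $n$. The successor permutation on $a$-syllables can be prescribed arbitrarily. In degree $m$ we can therefore form a disk from $m$ copies of $a^{m-1}$ and $m-1$ copies of $a^{-m}$. Thus $\|w\|=2-1/m$, and $1-1/(2m)\in\Spec$.
\end{example}

\subsection{The word of a hypergraph}

Let $\HH$ have vertex set $V$ and edges $E_1,\dots,E_h$ of sizes $k_1,\dots,k_h$. Introduce one {\em label} for each vertex, and $k_j-1$ further {\em private} labels for each edge $E_j$. Identify the labels with the integers $1,\dots,g$, where $g=|V|+\sum(k_j-1)$. Define
$$N=g+\sum_j(2k_j-1),\qquad X=\nu(\HH)+\sum_j(k_j-1),$$
and
\begin{equation}\label{eq:W}
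W=W(\HH)=N-X=|V|+\sum_j(2k_j-1)-\nu(\HH).
\end{equation}
Since $X\le g$ and $X\le\sum(2k_j-1)$, we have $N\le2W$.

Fix an integer $M\ge2$, and abbreviate $c=b^2$. The {\em tile} with label $i$ is the word
$$T_i=a\,c^i\,a^Mc^{N-i}\,a.$$
For each label $i$ put
$$I_i=c^N\,T_i\,c^N.$$
For an edge $E_j=\{v_1,\dots,v_k\}$ with private labels $p_1,\dots,p_{k-1}$ put
$$J_j=c^{N+j}\,T_{v_1}\,c^{2N-j}\,T_{p_1}\,c^{N+j}\,T_{v_2}\,c^{2N-j}\cdots T_{p_{k-1}}\,c^{N+j}\,T_{v_k}\,c^{2N-j}.$$
We call the tile in $I_i$ an {\em item}, and the tiles in $J_j$ {\em slots}. The powers of $c$ just before and just after a tile are its {\em walls}, and the {\em width} of a wall $c^q$ is $q$. Items have walls of width $N$. Since $1\le j<N$, slots have walls of width strictly between $N$ and $2N$. Consecutive slots share a wall.

Finally define
\begin{align*}
u&=a\,I_1\,a\,I_2\cdots a\,I_g\,a\,J_1\,a\,J_2\cdots a\,J_h\,a,\\
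w&=u\,c^2\,u^{-1}\,b^{-1}a^{-1}b^{-1}.
\end{align*}
Put $r=g+h\le N$. The word $u$ contains $N$ tiles. It has $N$ syllables $a^M$ and $2N+r+1$ syllables $a$, hence $m_0=3N+r+1$ $a$-syllables in all. The loop $w$ has $2m_0$ positive syllables, and $m(w)=2m_0+1$. Its exponent sums are $-1$ and $2$.

\begin{theorem}\label{thm:packing}
Suppose that $W\ge6$ and $M\ge20N$. Then
$$\scl(\phi(w))=1-\frac1{2MW}.$$
\end{theorem}

Put $\lambda=MW$. By Lemma~\ref{lem:element} we must show that $\|w\|=2-1/\lambda$.

Here is the idea. The obvious diagram glues $u$ to $u^{-1}$, and gives $\|w\|\le2$. In it every positive syllable has a disk to itself, except for $c^2$. To gain a disk for $c^2$ one must pull $u$ away from $u^{-1}$ along its whole length, and find new disks for all of its syllables. A syllable $a^M$ can be cancelled by $M$ syllables $a^{-1}$, but each copy of $w$ has only one of these to spare. It can also be cancelled by a syllable $a^{-M}$ from a {\em different} position in $u^{-1}$. The labels and walls allow this only when an inverse item is put in a slot with the same label, and never in two consecutive slots. The best way to do so is a fractional matching, and on average it leaves $W$ syllables $a^M$ uncancelled. So each disk gained uses up $\lambda$ spare letters, and we gain one disk for every $\lambda$ copies of $w$.

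\begin{example}
If $\HH$ is a triangle, then $\nu=3/2$, $N=15$ and $W=21/2$. The theorem gives $\scl=1-1/(21M)$ for all $M\ge300$.
\end{example}

\subsection{The upper bound}

Let $y$ be the loop $a^{-1}c^{-1}$, which is conjugate to $b^{-1}a^{-1}b^{-1}$. To distinguish its syllables from those of $w$, we call them $A$ and $C$. Copies of $y$ will supply the spare letters. Completing a surface with many copies of a fixed loop is an idea from \cite{faces}; here we need to know exactly how many copies are used.

\begin{lemma}\label{lem:fill}
We have $\|w+(\lambda-1)y\|\le\lambda$.
\end{lemma}
\begin{proof}
Choose a rational optimal fractional matching $(x_j)$, and a positive integer $d$ such that every $dx_j$ is an integer. Take $d$ copies of $w$ and $d(\lambda-1)$ copies of $y$.

In $dx_j$ of the $d$ copies of $J_j$ in $u$, select the $k_j$ slots labeled by vertices. In the other copies select the $k_j-1$ private slots. Altogether $dX$ slots are selected. No two are consecutive, and at most $d$ have any given label. So we can assign to each selected slot its own copy of the inverse item in $u^{-1}$ with the same label. Now form the following cyclic lists.

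\begin{enumerate}
\item For each selected slot, form five bigons by pairing its five syllables with the corresponding syllables of the assigned inverse item.
\item If a selected slot has left wall $c^q$, form the list $(c^q,c^{-N},C,\dots,C)$. Here $c^{-N}$ is the inverse of the left wall of the assigned item, and there are $q-N\ge1$ copies of $C$. Likewise, for its right wall $c^{q'}$ form $(c^{-N},c^{q'},C,\dots,C)$, using the inverse of the right wall of the item and $q'-N$ copies of $C$.
\item For each of the $dW$ unassigned inverse tiles $T_i^{-1}$, form the two lists $(a^{-M})$ and $(c^{-(N-i)},c^{-i},C)$.
\item For each of the $d(2W+r+1)$ remaining syllables $a$, form $(a,A)$.
\item For each of the $dW$ remaining syllables $a^M$, form a list consisting of $a^M$ followed by $M$ syllables of exponent $-1$. Distribute among these lists all $d(2W+r+2)$ remaining syllables $a^{-1}$ of $w$, so that each has a copy of $A$ on both sides. Use copies of $A$ in all other positions.
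\item For each remaining positive syllable $c^q$, form $(c^q,C,\dots,C)$ with $q$ copies of $C$. For each remaining negative $b$-syllable $s$ of $w$, form $(s,C)$.
\item For each remaining copy of $C$, form $(C)$.
\end{enumerate}

Step (5) is possible because $2W+r+2\le5W$ and $M\ge11$. The number of copies of $A$ used is
$$d(2W+r+1)+dWM-d(2W+r+2)=d(\lambda-1),$$
which is exactly the number available. The loop $w$ has $m_0\le4N+1$ positive $b$-syllables, each of which needs at most $2N-1$ copies of $C$. It has $m_0+1$ negative ones, each of which needs at most one. So steps (1)--(6) use at most
$$d(2Nm_0+1)\le d(8N^2+2N+1)\le d(10N^2-1)\le d(\lambda-1)$$
copies of $C$, where we used $N\ge W\ge6$, $W\ge N/2$ and $M\ge20N$. Thus the construction can be carried out, and it uses every syllable exactly once.

We check the condition of Remark~\ref{rem:glue}. Turns between two syllables of $w$ arise in just two ways. A selected slot gives one $a$-turn and one $b$-turn at each of the six pairs formed by a junction of the slot and the corresponding junction of the inverse item. An unassigned inverse tile gives one $a$-turn and one $b$-turn at the pair formed by the ends of its syllable $a^{-M}$. So the condition holds at each pair of junctions of $w$. Each junction of $w$ occurs in exactly $d$ turns of each kind, and $y$ has only one junction of each type. So the condition also holds at each pair formed by a junction of $w$ and a junction of $y$. Finally, each junction of $y$ occurs in $d(\lambda-1)$ turns of each kind, so it holds at the one remaining pair.

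In the resulting diagram every positive syllable has a disk to itself, so $\kappa=2m_0d$. There are $d(2m_0+1)+d(\lambda-1)$ $a$-syllables. Lemma~\ref{lem:diagram} now gives $d\,\|w+(\lambda-1)y\|\le d\lambda$.
\end{proof}

The word $w$ is a product of a conjugate of $c^2$ and a conjugate of $y$. Hence $w-c^2-y$ bounds a pair of pants, and $\|w-y\|\le1$. Therefore
$$\lambda\|w\|\le(\lambda-1)\|w-y\|+\|w+(\lambda-1)y\|\le2\lambda-1,$$
which is the upper bound in Theorem~\ref{thm:packing}.

\subsection{The lower bound}

Fix a cover of $w$ of degree $n$. It contains $n$ lifts of $u$ and $n$ lifts of $u^{-1}$, and these are disjoint closed arcs. List the junctions of $u$ in order as $z_0,z_1,\dots$, including both endpoints, and let $\bar z_i$ be the mirror image of $z_i$ in $u^{-1}$. Given a diagram, say that a lift of $u$ and a lift of $u^{-1}$ are {\em joined at $i$} if their copies of $z_i$ and $\bar z_i$ are partners. They form a {\em band} if they are joined at every $i$.

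\begin{lemma}\label{lem:zip}
Among the diagrams on this cover which maximize $\kappa$, there is one in which any two lifts that are joined somewhere form a band.
\end{lemma}
\begin{proof}
Choose a maximizing diagram with as many bands as possible. Suppose two lifts are joined at $i$ but not at an adjacent index $i'$. Let $s$ and $\bar s$ be their syllables between these indices. Then $s$ and $\bar s$ are consecutive in a polygon which is not a bigon. Change the diagram by joining the two lifts at $i'$, and pairing the two former partners with each other.

The polygon containing $s$ splits into the bigon $(s,\bar s)$ and a polygon with the old exponent sum. This gains one disk. The successor permutation for the other letter is multiplied by a transposition. So either two of its polygons merge or one splits in two, and in both cases at most one disk is lost. Hence $\kappa$ is still maximal.

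The change disturbs no band, and no index at which our two lifts were already joined. Repeating it produces a new band, contrary to our choice.
\end{proof}

Fix a diagram as in Lemma~\ref{lem:zip}. Call a lift {\em free} if it is not in a band. Let $f$ be the number of free lifts of $u$, which is also the number of free lifts of $u^{-1}$. The syllables in a band form bigons with each other, so they appear in no other polygons.

Call a positive syllable {\em tight} if it is the only positive syllable of a disk. Let $D$ be the number of syllables in lifts of $u$ which are not tight.

\begin{lemma}\label{lem:excess}
We have $nm(w)-\kappa\ge2n-f+D/2$.
\end{lemma}
\begin{proof}
Define the {\em excess} of a polygon to be its number of positive syllables, reduced by one if it is a disk. The total excess is $2m_0n-\kappa=nm(w)-\kappa-n$. We must show that it is at least $(n-f)+D/2$.

Call the syllable $c^2$ between $u$ and $u^{-1}$ the {\em tip}. At its last junction, each of the $n-f$ bands gives a turn from a tip to a tip. Suppose a polygon contains $j$ of these turns, and $D'$ of the syllables counted by $D$. We claim that its excess is at least $j+D'/2$.

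If the polygon consists of tips, it is not a disk, $D'=0$, and the excess is at least $j$. If $j\ge1$ and it contains something other than tips, then it contains at least $j+1$ tips, and the excess is at least $j+D'$. If $j=0$ and $D'\ge1$, then either it is not a disk or it has at least two positive syllables. In both cases its excess is at least half its number of positive syllables. If $j=D'=0$ the claim holds because every disk contains a positive syllable. Summing over the polygons proves the lemma.
\end{proof}

Call a tile in a free lift of $u$ {\em clean} if its five syllables and its two walls are all tight. A syllable belongs to or borders at most two tiles, so at least $fN-2D$ tiles are clean. The negative $a$-syllables have exponent $-1$ or $-M$. So the disk containing the syllable $a^M$ of a clean tile either is a bigon, or contains exactly $M$ syllables $a^{-1}$. In the first case we call the tile {\em matched}.

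\begin{lemma}\label{lem:matched}
At most $fX$ tiles are matched.
\end{lemma}
\begin{proof}
Let $\sigma$ be a matched tile with label $i$. Its bigon contains the syllable $a^{-M}$ of some inverse tile $\sigma'$ in a free lift of $u^{-1}$, with label $i'$ say.

The bigon pairs the ends of $a^M$ with the corresponding ends of $a^{-M}$. So $c^i$ is adjacent to $c^{-i'}$ in its polygon, and $c^{N-i}$ is adjacent to $c^{-(N-i')}$. Tightness gives $i\ge i'$ and $N-i\ge N-i'$. Hence $i=i'$, and both of these polygons are bigons. Moving outward, tightness forces the two syllables $a$ of $\sigma$ to form bigons with the corresponding syllables of $\sigma'$. It follows that each wall of $\sigma$ is adjacent in its polygon to the corresponding wall of $\sigma'$. By tightness again, each wall of $\sigma$ is at least as wide as the corresponding wall of $\sigma'$.

Now $\sigma$ and $\sigma'$ come from different tiles of $u$, since otherwise their lifts would be joined and would form a band. Two different slots with the same label lie in different words $J_j$ and $J_{j'}$. Their wall widths are $(N+j,2N-j)$ and $(N+j',2N-j')$, and neither pair dominates the other. Items have narrower walls than slots, and there is only one item with each label. We conclude that $\sigma$ is a slot, and that $\sigma'$ is the inverse of the item with the same label.

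Two consecutive slots cannot both be matched. Otherwise their common wall would share a polygon with the inverse of the right wall of one item and the inverse of the left wall of another. These have total width $2N$, whereas the common wall is tight and has width less than $2N$.

So in a free lift of $J_j$ the matched slots form an independent set in a path with $2k_j-1$ vertices. Such a set has at most $k_j-1$ elements, unless it consists of all $k_j$ slots labeled by vertices of $E_j$. Let $f_j$ be the number of free lifts in which the latter happens. Each inverse item has $f$ free copies, and each copy serves at most one tile. Thus $\sum_{j:\,v\in E_j}f_j\le f$ for every $v\in V$, and so $\sum f_j\le f\nu(\HH)$. The number of matched tiles is therefore at most $f\sum(k_j-1)+f\nu(\HH)=fX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Only the lower bound remains. Put $m_1=2N+r+1$. Outside the bands there are exactly $fm_1+n$ syllables $a^{-1}$. Of these, $fm_1$ lie in free lifts of $u^{-1}$, and $n$ lie in lifts of $b^{-1}a^{-1}b^{-1}$.

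The free lifts of $u$ contain at least $fm_1-D$ tight syllables $a$, and the disk of each contains one $a^{-1}$. By Lemma~\ref{lem:matched} they contain at least $fW-2D$ clean unmatched tiles. The syllable $a^M$ of each such tile lies in a disk with $M$ syllables $a^{-1}$. All these disks are distinct, so
$$(fm_1-D)+M(fW-2D)\le fm_1+n.$$
Since $W\ge6$, this gives
$$f\lambda\le n+(2M+1)D\le n+\lambda D/2.$$
Thus $f-D/2\le n/\lambda$, and Lemma~\ref{lem:excess} gives $m(w)-\kappa/n\ge2-1/\lambda$. Our diagram maximizes $\kappa$ on an arbitrary cover, so $\|w\|\ge2-1/\lambda$ by Lemma~\ref{lem:diagram}.
\end{proof}

\section{The Spectrum}\label{sec:spectrum}

\subsection{Values near $1$}

By \eqref{eq:W}, adding an isolated vertex to a hypergraph increases $W$ by one. Together with Lemma~\ref{lem:matching}, this lets us prescribe $W$.

\begin{theorem}\label{thm:near}
Let $p\ge1$ and $q\ge2$ be integers with $p/q\le(8\log_2q)^{-8}$. Then $1-p/q\in\Spec$.
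\end{theorem}
\begin{proof}
Put $\ell=\log_2q$ and $\lambda=q/(2p)$. The hypothesis gives $q\ge8^8$, so $\ell\ge24$. It also gives $\sqrt\lambda\ge2800\,\ell^4$. Put
$$M=\bigl\lceil\sqrt{40\lambda}\,\bigr\rceil\le7\sqrt\lambda,\qquad W=\lambda/M\ge400\,\ell^4.$$
Then $W=q/s$ for the integer $s=2pM$, and $s\le q$ because $W\ge1$.

By Lemma~\ref{lem:matching} there is a hypergraph $\HH_0$ with $\nu(\HH_0)\equiv-W\pmod\Z$, having $n$ vertices and $n$ edges, where $n\le8(1+\ln q)^2+2\le9\ell^2$. By \eqref{eq:W} we have $W(\HH_0)\equiv W\pmod\Z$ and
$$W(\HH_0)\le2n^2\le162\,\ell^4<W.$$
Add isolated vertices to obtain $\HH$ with $W(\HH)=W$. Since $M^2\ge40\lambda=40MW$, we have $M\ge40W\ge20N$. Theorem~\ref{thm:packing} therefore applies, and gives the value $1-1/(2\lambda)=1-p/q$.
\end{proof}

\begin{corollary}\label{cor:box}
For every $\delta>0$ the set $\Spec\cap[1-\delta,1]$ has box dimension $1$.
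\end{corollary}
\begin{proof}
For all large $q$ it contains $\lfloor q(8\log_2q)^{-8}\rfloor$ points at mutual distances at least $1/q$.
\end{proof}

By contrast, $\scl$ is bounded on a one-parameter surgery family, so by \cite{hulls} it converges at rate $O(1/n)$ along each of finitely many residue classes. The values on such a family therefore have box dimension at most $1/2$.

\subsection{Large values}

Let $\Delta$ be the set of $x\in[0,1/2)$ with $1-x\in\Spec$. It contains $0$, the numbers $1/(2m)$ for $m\ge2$ (Example~\ref{exa:unit}), and the fractions $p/q$ of Theorem~\ref{thm:near}.

\begin{lemma}\label{lem:sum}
Let $x$ be a sum of $n\ge1$ elements of $\Delta$. Then $\eta-x\in\Spec$ for every $\eta\in\frac12\Z$ with $\eta\ge(3n+1)/2$.
\end{lemma}
\begin{proof}
By (F2) and (F3), if $s$ and $s'$ are positive elements of $\Spec$, then so is $s+s'+1/2$. Hence $(3n-1)/2-x\in\Spec$. Taking $s'=1/2$ or $s'=1$, we may add $1$ or $3/2$ to a positive value as often as we like. Every element of $\frac12\Z$ which is at least $1$ is a sum of copies of these two numbers.
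\end{proof}

Define $\tau_0=1$ and $\tau_{i+1}=2^{\tau_i}$. Thus $\tau_3=16$, $\tau_4=65536$, and $\log^*q$ is the least $i$ with $q\le\tau_i$.

\begin{lemma}\label{lem:digits}
Let $j\ge4$, and let $x\in[0,1/2)$ be a rational number with denominator at most $2\tau_{j+1}$. Then $x$ is a sum of $j+6$ elements of $\Delta$.
\end{lemma}
\begin{proof}
We first make $x$ small by the greedy algorithm. As long as the remainder $\rho$ (initially $x$) is at least $2^{-256}$, subtract $1/(2m)$ from it, where $m=\lceil1/(2\rho)\rceil$. Then $2\le m\le2^{255}$, and the new remainder is nonnegative and less than $1/(2m(m-1))$. So the successive values of $m$ satisfy $m_{i+1}-1\ge m_i(m_i-1)$, which gives $m_i>2^{2^{i-2}}$ for $i\ge2$. There are therefore at most nine steps. The final remainder $\rho$ is less than $2^{-256}$, and its denominator is at most $2^{\tau_j+2305}$.

Put $e_i=16\tau_i$. For $i\ge3$ we have $(8e_{i+1})^8=2^{56+8\tau_i}\le2^{e_i}$. So Theorem~\ref{thm:near} implies the following:
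\begin{itemize}
\item[$(*)$] for $i\ge3$, every rational number in $[0,2^{-e_i})$ with denominator at most $2^{e_{i+1}}$ lies in $\Delta$.
\end{itemize}
Let $\rho_i\in[0,2^{-e_i})$ be the remainder of $\rho$ modulo $2^{-e_i}$. Since $e_3=256$ we have $\rho_3=\rho$, and so
$$\rho=\sum_{i=3}^{j-2}(\rho_i-\rho_{i+1})+\rho_{j-1}.$$
Each difference $\rho_i-\rho_{i+1}$ is an integer multiple of $2^{-e_{i+1}}$ in $[0,2^{-e_i})$. The last term has denominator at most
$$2^{\tau_j+2305+e_{j-1}}\le2^{3\tau_j}\le2^{e_j}.$$
By $(*)$, all $j-3$ terms lie in $\Delta$. Together with the greedy terms this gives at most $j+6$ summands, and we pad with zeros.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p,q$ be positive integers with
$$p/q\ \ge\ \max\left\{16,\ \tfrac32\log^*q+8\right\}.$$
Then $p/q$ is the stable commutator length of an element of $[F_2,F_2]$.
\end{theorem}
\begin{proof}
Put $j=\max\{4,\log^*q-1\}$, so that $q\le\tau_{j+1}$. Write $p/q=\eta-x$ with $\eta\in\frac12\Z$ and $x\in[0,1/2)$. The denominator of $x$ divides $2q$, so by Lemma~\ref{lem:digits} it is a sum of $n=j+6$ elements of $\Delta$. Moreover
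$$\frac{3n+1}2=\max\left\{\tfrac{31}2,\ \tfrac32\log^*q+8\right\}\le\frac pq\le\eta.$$
Now apply Lemma~\ref{lem:sum}.
\end{proof}

\begin{corollary}\label{cor:groups}
The numbers in Theorems~\ref{thm:near} and \ref{thm:main} are values of $\scl$ in every group which surjects onto $F_2$. This includes nonabelian free groups, nonabelian right-angled Artin groups, and fundamental groups of closed orientable surfaces of genus at least $2$.
\end{corollary}
\begin{proof}
A surjection onto $F_2$ has a section, and the section preserves $\scl$ by monotonicity.
\end{proof}

\subsection{The role of $\log^*$}

The constants above have not been optimized, but the iterated logarithm is inherent in our construction. The values in Theorem~\ref{thm:packing} satisfy $1-\scl\le1/(MN)$, so only finitely many of them lie below $1-\delta$ for any given $\delta>0$. The same is true in Example~\ref{exa:unit}. The sums of a bounded number of these values therefore form a set with countable closure, which cannot contain all the rational numbers in an interval. A bounded threshold, if there is one, would need words of a different kind.

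\begin{question}
Let $R(q)$ be the least integer such that $\Spec$ contains every fraction with denominator $q$ which is at least $R(q)$. Is the bound $R(q)=O(\log^*q)$ of the correct order for infinitely many $q$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGW} T. Bogart, J. Goodrick and K. Woods, \emph{Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior}, Discrete Anal. (2017).

\bibitem{Bourgain} J. Bourgain, \emph{Partial quotients and representation of rational numbers}, C. R. Math. Acad. Sci. Paris {\bf 350} (2012).

\bibitem{Brantner} L. Brantner, \emph{On the complexity of sails}, Pacific J. Math. {\bf 258} (2012); arXiv:1102.1365.

\bibitem{book} D. Calegari, \emph{scl}, MSJ Memoirs {\bf 20}, Mathematical Society of Japan, Tokyo, 2009.

\bibitem{rational} D. Calegari, \emph{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. {\bf 22} (2009), 941--961.

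\bibitem{faces} D. Calegari, \emph{Faces of the scl norm ball}, Geom. Topol. {\bf 13} (2009).

\bibitem{sails} D. Calegari, \emph{Scl, sails and surgery}, J. Topol. {\bf 4} (2011); arXiv:0907.3541.

\bibitem{isometric} D. Calegari and A. Walker, \emph{Isometric endomorphisms of free groups}, New York J. Math. {\bf 17} (2011); arXiv:1101.4055.

\bibitem{hulls} D. Calegari and A. Walker, \emph{Integer hulls of linear polyhedra and scl in families}, Trans. Amer. Math. Soc. {\bf 365} (2013); arXiv:1011.1455.

\bibitem{ChenFP} L. Chen, \emph{Scl in free products}, Algebr. Geom. Topol. {\bf 18} (2018); arXiv:1611.07463.

\bibitem{ChenGG} L. Chen, \emph{Scl in graphs of groups}, Invent. Math. {\bf 221} (2020); arXiv:1904.08360.

\bibitem{CHgraphs} L. Chen and N. Heuer, \emph{Spectral gap of scl in graphs of groups and $3$-manifolds}, preprint, 2019.

\bibitem{CHraag} L. Chen and N. Heuer, \emph{Stable commutator length of integral chains in right-angled Artin groups}, J. Lond. Math. Soc. {\bf 107} (2023).

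\bibitem{DH} A. Duncan and J. Howie, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. {\bf 208} (1991).

\bibitem{Erdos} P. Erd\H{o}s, \emph{On a Diophantine equation} (in Hungarian), Mat. Lapok {\bf 1} (1950).

\bibitem{Shen} B. Shen, \emph{Parametrizing an integer linear program by an integer}, SIAM J. Discrete Math. {\bf 32} (2018).

\bibitem{Vose} M. Vose, \emph{Egyptian fractions}, Bull. London Math. Soc. {\bf 17} (1985).

\bibitem{YK} A. Yao and D. Knuth, \emph{Analysis of the subtractive algorithm for greatest common divisors}, Proc. Nat. Acad. Sci. U.S.A. {\bf 72} (1975).

\end{thebibliography}

\end{document}
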